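# The Spectral Density of the Classical Heisenberg Chain at Low Temperature: Exact Shape of the Spin-Wave Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the transverse spectral density of the classical Heisenberg ferromagnetic chain with exchange $r^{-p}$, at low temperature $T$ and wave number bounded away from zero. No decoupling or line-shape ansatz is used. For $p\ge 11/4$ and times up to $T^{-1-\delta}$, we prove that the envelope of a spin wave equals a static quantity: the correlation of a parallel-transported frame, taken at the distance the wave has travelled. In zero field the line is Lorentzian, with explicit width proportional to $T$ for $p>3$ and to $T/\ln(1/T)$ for $p=3$. For $p$ slightly below 3 it is not Lorentzian, and the lifetime is of order $T^{-1/(p-2)}$. For nearest neighbours in a field of order $T^2$ it is an explicit series of Lorentzians. The first-order dispersion relation of the classical spectral density method is thereby shown to be exact, while the Gaussian damping given by that method does not occur.

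## 1. Introduction

A magnetic chain without long-range order still carries well-defined spin waves at low temperature. Their frequency and lifetime are encoded in the spectral density (SD). A few frequency moments of the SD can be computed, but they do not determine the shape of a narrow line.

Cavallo, Cosenza and De Cesare [1] applied the classical spectral density method (CSDM) to the ferromagnet with exchange $r^{-p}$. From decoupled moment equations they obtained the dispersion relation to first order in $T$. From a modified Gaussian ansatz they obtained a line width proportional to $T$ in a field $h>0$. For the nearest-neighbour chain their calculation requires $h\gg T^2$.

The closest other work is that of Reiter and Sjölander [2], which followed the approximate theory of McLean and Blume [3]. For nearest neighbours and $h=0$, they found the frequency shift and a damping linear in $T$ by expanding the memory function. At the level of perturbation theory, that special case is theirs. The chain in a field was studied in [4], the antiferromagnetic chain in [5], and the long-wavelength regime in [6].

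Among rigorous results, Lukkarinen and Spohn [7] derived kinetic damping for the lattice nonlinear Schrödinger equation in dimension at least four. In one dimension, invariance of the Gibbs measure has been combined with normal forms to construct adiabatic invariants [8]. We know of no earlier proof of a spin-wave line shape for the chain, and of no earlier derivation of the long-range widths or the field crossover found below.

We borrow the use of Gibbs invariance from [8]. We combine it with the Hasimoto variables [9], whose lattice version was used for Gibbs measures in [10], and with reflection positivity [11]. The picture to be proved is simple. The spin wave moves freely in a frame attached to the spins. This frame stays frozen while the wave crosses a correlation length, so the wave loses coherence because the frame varies in space.

Section 2 introduces the SD and the frames. Section 3 develops the equilibrium estimates. Section 4 proves the main formula and evaluates the line shapes. Section 5 contains the conclusions.

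## 2. Spectral Density and Parallel Frames

### 2.1. Basic Definitions

Let $S_x$ be unit spins on a ring of $n$ sites, extended periodically to $\mathbb Z$, with

$$H=\sum_{x=1}^n\Big[\sum_{r\ge1}J(r)(1-S_x\cdot S_{x+r})+h(1-S^z_x)\Big],\qquad J(r)=r^{-p}.\tag{2.1}$$

The value $p=\infty$ denotes nearest neighbours. Throughout, $T=1/\beta$ is small and

$$\tfrac{11}4\le p\le\infty,\quad 0\le h\le1,\quad n\ge T^{-10}\text{ is even},\quad k\in\tfrac{2\pi}n\mathbb Z,\quad 0<k_0\le|k|\le\pi .$$

Multiplicative constants may depend on $p$ and $k_0$. All estimates are uniform in $n$, so they persist in the thermodynamic limit. We write $\langle\cdot\rangle$ for the Gibbs average, $\|\cdot\|_j$ for its $L^j$ norm, $\nabla f_x=f_{x+1}-f_x$, and $\int_\kappa=\int_{-\pi}^\pi d\kappa/2\pi$.

The dynamics is $\dot A=\{A,H\}$, where $\{S^x,S^y\}=S^z$ cyclically at each site. With $S^\pm_k=\sum_xe^{-ikx}S_x^\pm$, the SD of [1] per site, in the time representation, is

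$$\Lambda_k(t)=\frac in\big\langle\{S_k^+(t),S^-_{-k}\}\big\rangle .\tag{2.2}$$

Define

$$\omega(\kappa)=2\sum_{r\ge1}J(r)(1-\cos\kappa r),\quad v=\omega'(k),\quad \Omega=\omega(k)-T\int_\kappa\frac{\omega(k)+\omega(\kappa)-\omega(k-\kappa)}{h+\omega(\kappa)} .\tag{2.3}$$

Then $h+\Omega$ is the first-order CSDM frequency [1, Sec. 4.4.1]. The convolution operator with symbol $\omega$ is denoted by $\hat\omega$.

For real periodic $f$ and a unit vector $w$, the derivation $\mathcal D=\{\cdot,\sum f_x\,w\cdot S_x\}$ acts by $\mathcal DS_x=f_x\,w\times S_x$. Integration by parts and the Schwarz inequality give the Ward identity and the Bogoliubov inequality [12]:

$$\langle\mathcal DF\rangle=\beta\langle F\,\mathcal DH\rangle,\qquad |\langle\mathcal DF\rangle|^2\le\beta\|F\|_2^2\langle\mathcal D^2H\rangle\le C\beta\|F\|_2^2\,(f,(\hat\omega+h)f).\tag{2.4}$$

Let $\tau_x$ be the translations, and put

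$$\|A\|_{(\kappa)}=n^{-1/2}\Big\|\sum_{x=1}^ne^{-i\kappa x}\tau_xA\Big\|_2,\qquad\mathcal F(A)=i\langle\{A,S^-_{-k}\}\rangle .$$

Let $\mathcal L$ generate the exchange part of the dynamics. Its flow preserves the Gibbs measure and these seminorms, and it commutes with the precession in the field. Hence, using (2.4) and translation invariance for the inequality,

$$(e^{ik}-1)\Lambda_k(t)=e^{-iht}\mathcal F(e^{t\mathcal L}\nabla S_0^+),\qquad|\mathcal F(A)|\le CT^{-1/2}\|A\|_{(k)}.\tag{2.5}$$

### 2.2. Parallel Frames and Their Variations

Choose a positively oriented orthonormal basis $(e^1,e^2,S_0)$ and set $u_0=e^1+ie^2$. Transport $u_0$ along the geodesic polygon through the spins. With $c_x=S_x\cdot S_{x+1}$ and the bilinear dot product, this gives

$$q_x:=u_x\cdot S_{x+1}=-u_{x+1}\cdot S_x,\quad \nabla u_x=-q_x\frac{S_x+S_{x+1}}{1+c_x},\quad\nabla S_x=\operatorname{Re}(\bar q_xu_x)+(c_x-1)S_x.\tag{2.6}$$

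Also $u_x\times S_x=iu_x$. Another choice of $u_0$ multiplies all $u_x$ and $q_x$ by a common phase. Quantities that transform in this way will be called covariant.

With $\mathbf e=(1,i,0)$, define

$$D^+_x=\tfrac12\mathbf e\cdot\bar u_x,\qquad D^-_x=\tfrac12\mathbf e\cdot u_x,\qquad W_\pm(x)=\big\langle D_0^\pm\overline{D_x^\pm}\big\rangle .\tag{2.7}$$

One has $|D^\pm_x|=(1\pm S^z_x)/2$. The functions $W_\pm$ are real and even by reflection and translation invariance. Noninteger arguments are rounded. For $h=0$, rotation invariance gives $W_\pm=W/3$, where $W(x)=\frac12\langle\bar u_0\cdot u_x\rangle$.

For any real variation $\mathcal D$ of the spins, write $\mathcal Du_x=-b_xS_x+i\theta_xu_x$, where $b_x=u_x\cdot\mathcal DS_x$ and $\theta_x$ is real. Varying the two expressions for $q_x$ in (2.6) and comparing them gives

$$\mathcal Dq_x=i\theta_xq_x+b_{x+1}-c_xb_x-q_x\frac{\operatorname{Re}(\bar q_xb_{x+1})}{1+c_x},\qquad\nabla\theta_x=\frac{\operatorname{Im}[\bar q_x(b_x+b_{x+1})]}{1+c_x}.\tag{2.8}$$

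The value $\theta_0$ is at our disposal when $\mathcal D$ acts on a phase-independent observable. The last numerator equals $(\mathcal DS_x+\mathcal DS_{x+1})\cdot(S_x\times S_{x+1})$. Therefore, for $\mathcal DS_x=f_xw\times S_x$,

$$\mathcal Du_x=f_x\,w\times u_x+iM_xu_x,\qquad\nabla M_x=\nabla f_x\,\frac{w\cdot(S_x+S_{x+1})}{1+c_x},\qquad M_0=0.\tag{2.9}$$

Finally, $u_y$ equals $e^{i\mathcal A_{xy}}$ times the transport of $u_x$ along the single geodesic from $S_x$ to $S_y$. Here $\mathcal A_{xy}$ is the signed area enclosed by the two paths. Consequently

$$u_y=u_x-(u_x\cdot S_y)S_x+Q_{xy},\qquad|Q_{xy}|\le C\big(|S_x-S_y|^2+|\mathcal A_{xy}|\big).\tag{2.10}$$

## 3. Methods of Calculation

### 3.1. Reflection Positivity

For finite $p$, the periodized coupling at distance $r$ is a positive mixture of the functions $\alpha^r+\alpha^{n-r}$, $0<\alpha<1$. The Gibbs measure is therefore reflection positive through sites and through bonds, as it is for $p=\infty$. It also satisfies Gaussian domination [11]: for each spin component $a$,

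$$\Big\langle\exp\sum f_xS_x^a\Big\rangle\le\exp\big[\tfrac T2(f,\hat\omega^{-1}f)\big]\qquad\text{if }\sum f_x=0.\tag{3.1}$$

An observable has *range* $m$ if it depends only on the spins in an interval of length $m\geq1$. The next lemma takes the place of a mixing estimate.

**Lemma 1.** (a) If $A$ has range $m$ and $k_0/2\le|\kappa|\le\pi$, then $\|A\|_{(\kappa)}\le Cm^{1/2}\|A\|_2$.

(b) Suppose that $A$ has range $m$ and is odd under reflection of its interval. Let $I\subset\mathbb Z$ have diameter at most $n/2$, with at most $j$ points in any interval of length $m$. Then $\|\sum_{x\in I}\tau_xA\|_2^2\le2j|I|\,\|A\|_2^2$.

*Proof.* We may take $A$ real.

(a) The claim is trivial for $m\ge n/10$. Otherwise let $F$ be real and supported in $[0,m]$, and let $\check F$ be its mirror image about 0. Reflection through $x/2$ shows that $\langle\check F\,\tau_xF\rangle\ge0$ for $0\le x\le n-2m$. Applied to $\tau_1F-F$, the same inequality shows that this sequence is convex. Its total variation is thus at most $2\|F\|_2^2$.

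The form $\langle\check F\tau_xF'\rangle$ is symmetric in $F$ and $F'$. By polarization, $\langle A\tau_xA\rangle$ has total variation at most $C\|A\|_2^2$ on $m\le x\le n-m$. In $\|A\|_{(\kappa)}^2=\sum_xe^{-i\kappa x}\langle A\tau_xA\rangle$, sum these terms by parts and bound the other $2m$ terms by the Schwarz inequality.

(b) For $m\le x\le n-m$, $\tau_xA$ is a mirror image of $-A$. Hence $\langle A\tau_xA\rangle\le0$. ∎

### 3.2. Size of the Fluctuations

Since $\omega(\kappa)\ge2-2\cos\kappa$, (3.1) implies

$$\Big\|\sum f_x\nabla S_x\Big\|_j\le C_jT^{1/2}\|f\|_{\ell^2},\qquad\|S_r-S_0\|_j^2\le C_j\,s(r).\tag{3.2}$$

Here $s(r)=Tr$ for $p>3$, $s(r)=Tr/\ln(r+1)$ for $p=3$, and $s(r)=Tr^{p-2}$ for $p<3$. In each case $s(r)\le C(r/x)^{2/3}s(x)$ for $r\le x$.

The probability of $c_x<1/2$ is at most $Ce^{-c/T}$. We tacitly multiply expressions involving frames by smooth cutoffs in the relevant $c_x$, equal to 0 for $c_x\le0$ and to 1 for $c_x\ge1/2$. At most $CT^{-2}$ bonds are involved. The cutoffs preserve range and parity, and they make these expressions and their derivatives polynomially bounded in $1/T$. They change our identities only by exponentially small errors.

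We write $X\prec y$ if $\|X\|_j\le C_{j,\gamma}T^{-\gamma}y$ for all $j<\infty$ and $\gamma>0$, uniformly in all labels. We write $X\prec_2y$ if this holds for $j=2$. The relation $\prec$ is stable under products and under maxima over polynomially many terms. By truncation, $X\prec_2x$ and $Y\prec y$ imply $XY\prec_2xy$ for the polynomially bounded quantities used here.

To estimate $\mathcal A_{0x}$ for $x\le T^{-2}$, consider the polygon through the multiples of $r=2^i$ in $[0,x]$ and the endpoint $x$. Doubling $r$ removes at most $x/2r$ translates of the triangle $(S_0,S_r,S_{2r})$, and at most one further triangle. The signed area of a triangle is odd under reversal. It is bounded by a constant times the sum of the squares of any two sides. Thus $\mathcal A_{0x}\prec Tx$, and Lemma 1(b) gives

$$\|\mathcal A_{0x}\|_2\le C\sum_{r=2^i\le x}(x/r)^{1/2}\max_{y\le r}\|S_y-S_0\|_4^2\le Cs(x).\tag{3.3}$$

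Let $\nabla\psi=q$, $X_{xy}=\psi_y-\psi_x$ and $N_{xy}=u_x\cdot S_y-X_{xy}$. Then $N_{x,x\pm1}=0$. For $x<y<z\le x+C/T$, (2.10) yields

$$N_{xz}-N_{xy}-N_{yz}=(u_x-u_y)\cdot(S_z-S_y)\prec T(z-x)\,[T\min(y-x,z-y)]^{1/2}.$$

By bisection and reflection, for $r=|x-y|\le C/T$,

$$u_x-u_y,\ X_{xy}\prec(Tr)^{1/2},\qquad N_{xy}\prec(Tr)^{3/2},\qquad N_{x+1,y+1}-N_{xy}\prec T^{3/2}r.\tag{3.4}$$

**Lemma 2.** Let $I$ be an interval of length $m\le C/T$. Suppose that $F_x\prec f$ and $F_x-F_y\prec(T|x-y|)^{1/2}$ on $I$. Suppose also that $\sum_{I'}B_x\prec b|I'|^{1/2}$ for every subinterval $I'$. Then

$$\sum_IF_xB_x\prec b\,m^{1/2}\big[f+(Tm)^{1/2}\big].$$

The same holds with $\prec_2$ in the last two relations.

*Proof.* After $j$ bisections, replace $F$ on each piece by its value at the left end. The next bisection changes the sum by $2^j$ terms, each of size $bT^{1/2}m2^{-j}$. There are $O(\ln(1/T))$ steps. ∎

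Let $\varphi_x$ be supported on an interval of length $2\ell\le2/T$, with total variation at most $C/\ell$. Write $[K]=\sum_x\varphi_xe^{-ikx}K_x$. Since $q_x=u_x\cdot\nabla S_x$, Lemma 2, (3.2) and summation by parts give

$$[q]\prec(T/\ell)^{1/2}.\tag{3.5}$$

The same bound holds for every partial sum of $[q]$.

**Lemma 3.** Let $K_x$ be covariant, with $K_x\bar u_x=\tau_xB$. Suppose that $\|B\|_2\le b$, and that $\|B\|_{(\kappa)}\le b$ for $|\kappa|\ge k_0/2$. Then $[K]\prec_2b\,\ell^{-1/2}$.

*Proof.* By Parseval's identity,

$$\Big\|\sum_{x\in I}e^{-ikx}\tau_xB\Big\|_2^2=\frac1n\sum_\kappa\Big|\sum_{x\in I}e^{i(\kappa-k)x}\Big|^2\|B\|^2_{(\kappa)}\le b^2|I|+C\|B\|_2^2 ,$$

because the inner sum is bounded for $|\kappa|<k_0/2$. Apply Lemma 2 to $K_x=\frac12u_x\cdot\tau_xB$. ∎

### 3.3. Local Gaussian Behaviour

Let $\langle\cdot\rangle_0$ be the centred complex Gaussian average with $\langle q_xq_y\rangle_0=0$ and $\langle q_x\bar q_y\rangle_0=G(x-y)$, where

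$$G(x)=2T\int_\kappa\frac{2-2\cos\kappa}{h+\omega(\kappa)}e^{i\kappa x},\qquad V(r):=\langle|X_{0r}|^2\rangle_0=4T\int_\kappa\frac{1-\cos\kappa r}{h+\omega(\kappa)}.\tag{3.6}$$

The Fourier transform of $G$ is at most $2T$, and $V(r)\le2Tr$.

**Lemma 4.** Let a monomial contain $j\le3$ factors $q$ and $j$ factors $\bar q$, at sites in $[0,m]$ with $m\le1/T$. Its Gibbs and Gaussian averages differ by $O(m^{1/2}T^{j+1/20})$.

*Proof.* By (3.4), we may replace each $q_y$ by $u_0\cdot\nabla S_y$. Write the monomial as $q_xP$. Then $u_0P$ is a phase-independent, smooth function of the spins. Put $B=(\hat\omega+h)(S-e_z)$. Summing the Ward identity over the three axes gives

$$\sum_a\langle\mathcal D_a(u_0^aP)\rangle=\beta\Big\langle P\,u_0\cdot\sum_yf_y\,S_y\times B_y\Big\rangle.\tag{3.7}$$

Restricting all spins to within $T^{1/2}$ of $e_z$ shows that the partition function, with normalized measure on each sphere, satisfies $Z\ge(cT)^n$. Jensen's inequality gives $\beta\langle H\rangle\le-\ln Z$. Together with (3.2), this yields

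$$h\langle1-S_0^z\rangle\le CT\ln(1/T),\qquad B_y\prec_2T^{1/2}.\tag{3.8}$$

Take $\gamma=T^{1/5}$, $g=(\hat\omega+h+\gamma)^{-1}\delta_x$ and $f_y=g_{y-1}-g_y$, periodized on the ring. As a resolvent of a random walk with finite first moment, $g$ is nonnegative and $\sum g_y(1+|y-x|)\le C\gamma^{-2}$. Replacing $S_y$ by $S_0$ in the cross product therefore costs $\beta T^{j}\cdot m^{1/2}\gamma^{-2}T^{1/2-o(1)}$. Moreover,

$$\sum f_yB_y=\nabla S_x-\gamma\sum g_y\nabla S_y,\qquad\|\gamma g\|_{\ell^2}\le C\gamma^{1/4}.$$

By (3.2) and $u_0\times S_0=iu_0$, the right side of (3.7) is $i\beta[\langle q_xP\rangle+O(m^{1/2}T^{j+1/20})]$.

The left side is $2i\sum_y\nabla f_y\langle\partial P/\partial\bar q_y\rangle+O(\gamma^{-1}m^{1/2}T^{j-1/2})$. Finally, $2T\nabla f_y=G(x-y)+O(T\gamma^{1/2})$. This is Wick's recursion with the stated error, and induction on $j$ completes the proof. ∎

Suppose that $P_x$ is a combination of monomials $q\bar q$, or of monomials $qq$, with range $O(m)$ and absolute coefficient sum $B$. Since $\sum G(x)^2\le4T^2$, Lemma 4 gives

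$$\Big\|\frac1m\sum_{x=1}^mP_x-\langle P_0\rangle_0\Big\|_2\le CBT\big(m^{-1/2}+m^{1/4}T^{1/40}\big).\tag{3.9}$$

## 4. The Spin-Wave Line of the Heisenberg Chain

### 4.1. Reduction of the Dynamics to a Static Correlation

**Theorem 1.** There is an absolute constant $\delta>0$ such that, under the assumptions of Sec. 2.1 and uniformly for $|t|\le T^{-1-\delta}$,

$$\boxed{\ \Lambda_k(t)=2e^{-iht}\Big[e^{-i\Omega t}\,W_+(vt)-e^{i\Omega t}\,W_-(vt)\Big]+O(T^\delta).\ }\tag{4.1}$$

The proof occupies the rest of this subsection. We use three lengths, rounded to integers:

$$R=T^{-\varepsilon},\qquad\ell=T^{-1+\eta},\qquad L=T^{-1-\delta},\qquad\text{with }\eta=\varepsilon/10,\quad\delta=\eta/10.$$

The exponents in factors $R^C$ are absolute. We choose $\varepsilon$ last, small compared with their reciprocals.

Take a smooth $\phi\ge0$ supported in $[-1,1]$ with $\sum_j\phi(s+j)=1$ for all $s$. Put $\varphi_x^t=\ell^{-1}\phi((x+vt)/\ell)$, so that $\sum_x\varphi^t_x=1$. The bracket $[\cdot]$ now refers to these weights. Define the averaged frame $E=\sum_x\varphi^0_xu_x$. We shall show that $e^{-i\Omega t}\bar E[q]$, after a small correction, nearly solves $\partial_tA=\mathcal LA$.

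#### 4.1.1. Equations of Motion in the Frame

Write $\mathcal L=\sum_rJ(r)\mathcal L_r$. Formula (2.8) applies to $\mathcal L_r$ with

$$b_{x,r}=iu_x\cdot(S_{x+r}+S_{x-r})=b^0_{x,r}+i(N_{x,x+r}+N_{x,x-r}),\qquad b^0_{x,r}=i(\psi_{x+r}+\psi_{x-r}-2\psi_x).$$

We first treat $\mathcal L'=\sum_{r\le1/T}J(r)\mathcal L_r$. The quadratic part of $\nabla\theta$ is a gradient. Indeed, $\frac12\operatorname{Im}[\bar q_x(b^0_{x,r}+b^0_{x+1,r})]=\nabla\pi_{x,r}$, where

$$\pi_{x,r}=\tfrac12\operatorname{Re}\sum_{y=x-r}^{x-1}\bar q_y(\psi_{y+r}+\psi_{y+r+1}-2\psi_x)\prec Tr .\tag{4.2}$$

The bound follows from Lemma 2. Put $\pi_x=\sum_{r\le1/T}J(r)\pi_{x,r}$ and choose $\theta_0=\pi_0$.

By (3.4), the coefficient of $J(r)$ in $\nabla(\theta-\pi)_x$ is $\prec T^2r^{3/2}$. It has range $2r+1$. It is odd under reflection about $x+\frac12$, which changes the sign of $q_x$ and preserves both $b_x+b_{x+1}$ and its linear part. Lemma 1(b) therefore gives, for $|x|\le CL$,

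$$\nabla(\theta-\pi)_x\prec T^2,\qquad\theta_x-\pi_x\prec_2L^{1/2}T^2\sum_{r\le1/T}r^2J(r)\le CT^{5/4-\delta/2}.\tag{4.3}$$

Equation (2.8) now reads

$$\mathcal L'q_x=i(\theta_x-\pi_x)q_x+\sum_{r\le1/T}J(r)\big(\nabla b^0_{x,r}+K_{x,r}\big),\tag{4.4}$$

$$K_{x,r}=i\pi_{x,r}q_x+\nabla(b-b^0)_{x,r}+(1-c_x)b_{x,r}-q_x\frac{\operatorname{Re}(\bar q_xb_{x+1,r})}{1+c_x}\prec T^{3/2}r .$$

We apply the bracket to (4.4), and call a term *negligible* if it is $\prec_2T^{2+\eta/2}$.

*The phase term.* By (3.5), (4.3) and summation by parts, it is $\prec_2(T/\ell)^{1/2}(T^{5/4-\delta/2}+\ell T^2)$. This is negligible.

*The linear term.* Move the convolution onto $\varphi^t_xe^{-ikx}$ and expand $\varphi^t$ to first order. The result is $(\partial_t-i\omega(k))[q]$ with a remainder. The coefficients of the remainder have absolute sum at most $C\sum_rJ(r)\min(r^2/\ell^2,r/\ell)\le C\ell^{-7/4}$. Since $q\prec T^{1/2}$, the remainder is negligible.

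*The terms $K_{x,r}$ with $r>R$.* These have range $O(r)$. Lemmas 1(a) and 3 bound their total by $\ell^{-1/2}T^{3/2}\sum_{r>R}r^{3/2}J(r)\le CT^{2-\eta/2}R^{-1/4}$, which is negligible.

*The terms with $r\le R$.* Near $q=0$, $K_{x,r}$ is a smooth odd function of the $q$'s. Being built from products of rotations, it has fifth derivatives bounded by $CR^C$. It may thus be replaced by its cubic Taylor polynomial $P_{x,r}$, with negligible error $\prec R^CT^{5/2}$.

Write $P_x=\sum_{r\le R}J(r)P_{x,r}$ as its Wick-ordered part $:\!P_x\!:$, with respect to (3.6), plus a linear part. We treat the two parts in turn.

#### 4.1.2. The Frequency Shift

The linear part of $P_{x,r}$ is a convolution. Its multiplier $m_r(k)$ is found by replacing one factor $q_y$ in $P_{0,r}$ by $\nu^y$, where $\nu=e^{ik}$, averaging the other two factors, and summing over the choices.

Suppress the index $r$ on $\pi$ and $b^0$. Using the formula for $\nabla\pi$,

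$$P_{x,r}=i\nabla\big(N^{(3)}_{x,x+r}+N^{(3)}_{x,x-r}\big)-\tfrac18\big(3|q_x|^2\nabla b^0_x+q_x^2\nabla\bar b^0_x\big)+\tfrac i2(\pi_x+\pi_{x+1})q_x,\tag{4.5}$$

where $N^{(3)}$ is the cubic part of $N$. Put $X_z=X_{0z}$. To second order, (2.6) gives

$$u_0\cdot u_z=-\tfrac12X_z^2,\qquad u_0\cdot\bar u_z=2-\tfrac12\sum_{0\le y<z}\bar q_y(X_y+X_{y+1}).$$

Summing $u_0\cdot\nabla S_z$ and exchanging the two sums, we obtain

$$N^{(3)}_{0r}=-\tfrac14\sum_{z=0}^{r-1}\bar q_z\big[(X_z+X_{z+1})X_r-X_z^2-X_{z+1}^2+X_zX_{z+1}\big].\tag{4.6}$$

Introduce

$$d(z)=\nabla V(z)=\sum_{|j|\le z}G(j),\qquad F=\tfrac12(1+\nu)\sum_{z=0}^{r-1}\nu^zd(r-1-z),$$

and set $\varpi=2-2\cos kr$ and $\sigma=2G(0)-2G(r)$.

The Gaussian averages of $\bar q_z$ against $X_z$, $X_{z+1}$ and $X_r$ are, respectively, $\frac12[d(z)-G(0)]$, $\frac12[d(z)+G(0)]$ and $\frac12[d(z)+d(r-1-z)]$. Substituting $\nu^y-1$ for the remaining factor $X_y$ turns (4.6) into

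$$-\tfrac14\big[V(r)(\nu^r-2)-\tfrac32G(0)(\nu^r-1)+F\big].$$

For $-r$ one replaces $\nu$ by $\bar\nu$. The first term of (4.5) therefore has multiplier

$$-\tfrac i4\big[V(r)(2\cos kr-4)+\tfrac32G(0)\varpi+2\operatorname{Re}F\big].$$

Since $\langle\bar q_0\nabla b^0_0\rangle_0=-i\sigma$, the second term has multiplier $\frac i8[3G(0)\varpi+\sigma]$.

For the third term, let $w_j=2$ for $j<r$ and $w_r=1$. A double prime denotes half weight at both ends of a sum. By (4.2), the multiplier is

$$i\langle\pi_{0,r}\rangle_0+\tfrac i2\operatorname{Re}\sum_{j=1}^rw_j{\sum_{z=0}^{j}}''G(j-z)\nu^z=i\langle\pi_{0,r}\rangle_0+\tfrac i2\operatorname{Re}\big(F-\tfrac\sigma4\big).$$

The equality follows by comparing coefficients of $\nu^z$. Adding the three contributions gives

$$m_r(k)=i\langle\pi_{0,r}\rangle_0+\tfrac i2V(r)(2-\cos kr).\tag{4.7}$$

Put $m(k)=\sum_{r\le R}J(r)m_r(k)$. The linear part contributes $m(k)[q]$, with negligible error $\prec R^CT^{3/2}/\ell$.

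#### 4.1.3. Removal of the Cubic Term

Assign to $:\!q_aq_b\bar q_c\!:$ the symbol $e^{i(\kappa_1a+\kappa_2b-\kappa_3c)}$. By (4.5) and (4.6), the symbol $\hat P$ of $:\!P_0\!:$ is bounded by $CR^2$. The linear flow $\mathcal L^0q=-i\hat\omega q$ preserves $\langle\cdot\rangle_0$, so it commutes with Wick ordering. Thus $\mathcal L^0+i\omega(k)$ multiplies symbols by $-i\Phi$, where

$$\Phi=\omega(\kappa_1)+\omega(\kappa_2)-\omega(\kappa_3)-\omega(k).$$

We need to know that $\Phi$ is rarely small. For finite $p$, $\omega''=2\sum r^{2-p}\cos\kappa r$ is a positive mixture of the functions $2\sum_{r\ge1}\alpha^r\cos\kappa r$, each a Poisson kernel minus 1. Hence $\omega'''<0$ on $(0,\pi)$, and this also holds for $p=\infty$. Since $\omega'(0)=\omega'(\pi)=0$, $\omega''$ has a single simple zero there.

Van der Corput's lemma then shows that $p_s(x)=\int_\kappa e^{is\omega(\kappa)+i\kappa x}$ is $O(|s|^{-1/3})$, uniformly in $x$. On any surface $\kappa_1+\kappa_2-\kappa_3=\text{const}$,

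$$\Big|\iint e^{is\Phi}\Big|\le\sum_x|p_s(x)|^3\le C|s|^{-1/3},\qquad\text{hence}\qquad\iint\frac{\gamma^2}{\Phi^2+\gamma^2}\le C\gamma^{1/3}.\tag{4.8}$$

Take $\gamma=R^{-15}$. The function $\hat P/(i\Phi+\gamma)$ has Lipschitz constant at most $CR^C$. By Fejér approximation, it lies within $\gamma$ of a trigonometric polynomial $\hat Y$ whose degree and coefficient sum are at most $CR^C$. Let $Y_x\prec R^CT^{3/2}$ be the corresponding Wick polynomial.

Split $\mathcal L^0=\mathcal L^0_<+\mathcal L^0_>$ at interaction range $R_1=R^{C'}$, with $C'$ large. Lemmas 1(a) and 3 give

$$[\mathcal L^0_>Y]\prec_2\ell^{-1/2}T^{3/2}R^CR_1^{-5/4},$$

which is negligible. The Wick polynomial

$$Z_x=\,:\!P_x\!:+\,(\mathcal L^0_<+i\omega(k))Y_x$$

has range $O(R_1)$ and symbol $\gamma\hat P/(i\Phi+\gamma)+O(\gamma)$. By Wick's theorem and (4.8), for all $m$ and $\kappa$,

$$\Big\langle\Big|\sum_{x=1}^me^{-i\kappa x}Z_x\Big|^2\Big\rangle_0\le CmT^3R^4\gamma^{1/3}=CmT^3R^{-1}.$$

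For $m\le R_1$, Lemma 4 transfers this bound to the Gibbs measure, at a cost $R^CT^{3+1/20}$. By (3.4), the bound also holds for $Z_x\bar u_x$.

The average $R_1^{-1}\sum_{x=1}^{R_1}e^{-i\kappa x}Z_x\bar u_x$ has the same seminorm $\|\cdot\|_{(\kappa)}$ as $Z_0\bar u_0$. Applying Lemma 1(a) to this average, and using the case $m=1$ for the $L^2$ norm, verifies the hypotheses of Lemma 3 with $b=CT^{3/2}R^{-1/2}$. Thus $[Z]$ is negligible.

The terms $[(\mathcal L'-\mathcal L^0)Y]$, $\partial_t[Y]$ and $m(k)[Y]$ are all $\prec_2R^CT^{5/2-\eta}$. Here, and in $\mathcal L^0_>$, only ranges $r\le1/T$ are retained. We conclude that $a=[q+Y]\prec T^{1-\eta/2}$ satisfies

$$\big(\mathcal L'-\partial_t+i\omega(k)-m(k)\big)a\prec_2T^{2+\eta/2}.\tag{4.9}$$

#### 4.1.4. Motion of the Averaged Frame

We have $\mathcal L'E=\sum_z\varphi^0_z(-b_zS_z+i\theta_zu_z)$. Replace $b$ by $b^0$ using (3.4), and $\theta$ by $\pi$ using (4.3). Since $b^0_{z,r}=i(X_{z,z+r}-X_{z-r,z})$, we can sum by parts. Then insert $S_{z+r}-S_z=\operatorname{Re}(\bar X_{z,z+r}u_z)+O_\prec(Tr)$. Up to an error $\prec_2T^{6/5}$,

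$$\mathcal L'E=i\sum_{r\le1/T}J(r)\sum_z\varphi_z^0\Big[\big(\pi_{z,r}+\tfrac12|X_{z,z+r}|^2\big)u_z+\tfrac12X_{z,z+r}^2\bar u_z\Big].$$

The terms with $r>R$ are $\prec TR^{-3/4}$. In the others, freeze $\varphi^0_z$ and $u_z$ on blocks of length $R^2$, and apply (3.9) with $B\le CR^{1/4}$. This gives

$$(\mathcal L'-i\alpha)E\prec_2TR^{-1/2},\qquad\alpha=\sum_{r\le R}J(r)\big[\langle\pi_{0,r}\rangle_0+\tfrac12V(r)\big].\tag{4.10}$$

By (2.3) and (3.6), $\Omega=\omega(k)-\frac12\sum_rJ(r)V(r)(1-\cos kr)$. Hence (4.7) yields

$$-i\omega(k)+m(k)-i\alpha=-i\Omega+O(TR^{-3/4}).$$

The vector $A^k(t)=\frac12e^{-i\Omega t}\bar Ea$ is phase independent and has range $O(L)$. From (4.9), (4.10) and Lemma 1(a),

$$\|(\mathcal L'-\partial_t)A^k\|_{(k)}\le L^{1/2}T^{2+\eta/2-o(1)}.\tag{4.11}$$

#### 4.1.5. Completion of the Proof

We first restore the couplings with $r>1/T$. For these, $b_{x,r}$ is bounded, while $\nabla b_{x,r}$ and the corresponding $\nabla\theta_x$ are $\prec T^{1/2}$. Equations (2.8) and (3.5), with summation by parts, give $\mathcal L_rA^k\prec LT^{1/2}(T/\ell)^{1/2}$. This observable has range $O(r+L)$. By Lemma 1(a), these couplings add at most $CT^{7/4-\eta}$ to (4.11).

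Since $e^{t\mathcal L}$ is an isometry, Duhamel's formula gives

$$\|e^{t\mathcal L}A^k(0)-A^k(t)\|_{(k)}\le L^{3/2}T^{2+\eta/2-o(1)}\le CT^{1/2+\delta},\qquad|t|\le L.\tag{4.12}$$

We may now delete $Y$ from $A^k$, because its contribution has seminorm at most $L^{1/2}R^CT^{3/2-o(1)}$.

Next we identify the initial value. The difference between $\nabla S_0$ and $[\nabla S]$, taken at $t=0$, has zero seminorm $\|\cdot\|_{(k)}$. Apply Lemma 2 with the multiplier $(\bar u_x-\bar E)\otimes u_x\prec(T\ell)^{1/2}$ and with its conjugate. Together with (2.6), this gives

$$[\nabla S]-A^k(0)-\overline{A^{-k}(0)}\prec T.$$

This difference has range $O(\ell)$, so its seminorm is at most $T^{1/2+\eta/2-o(1)}$. By (2.5) and (4.12),

$$(e^{ik}-1)e^{iht}\Lambda_k(t)=\mathcal F\big(\mathbf e\cdot A^k(t)+\mathbf e\cdot\overline{A^{-k}(t)}\big)+O(T^\delta).\tag{4.13}$$

The right side is a static average. For $\mathcal D=i\{\cdot,S^-_{-k}\}$ we have $\mathcal DS_x=ie^{ikx}\bar{\mathbf e}\times S_x$, and so

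$$u_x\cdot\mathcal DS_x=2e^{ikx}\overline{D_x^+},\qquad\bar u_x\cdot\mathcal DS_x=-2e^{ikx}\overline{D^-_x}.$$

The derivation $\mathcal D$ is a linear combination of four variations of the form (2.9), with bounded $f$. Write $(1+c_x)^{-1}=\frac12+O_\prec(T)$, sum by parts, and use (3.2). This gives $M_x\prec TL$ for $|x|\le CL$. Hence $(\mathcal DE)[q]$ and $(\mathcal D\bar E)[q]$ are $\prec T^{1/2-\delta}$, as are the corresponding terms for $-k$. By (2.8), with errors of the same size,

$$\mathcal Dq_x=2(e^{ik}-1)e^{ikx}\overline{D^+_x},\qquad\mathcal D\bar q_x=-2(e^{ik}-1)e^{ikx}\overline{D^-_x}.$$

On the support of each weight, $D^\pm_x$ is constant up to $O_\prec(T^{\eta/2})$. The right side of (4.13) is therefore

$$2(e^{ik}-1)\big[e^{-i\Omega t}W_+(-vt)-e^{i\Omega t}W_-(vt)\big]+O(T^\delta).$$

Since $W_+$ is even, Theorem 1 follows. ∎

### 4.2. Line Shape and Lifetime in Zero Field

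For $h=0$, (4.1) becomes $\Lambda_k(t)=-\frac{4i}3\sin(\Omega t)\,W(vt)+O(T^\delta)$. Define

$$\xi=\frac{\zeta(p-2)}T\ \ (p>3),\qquad\xi=\frac{\ln(1/T)}T\ \ (p=3),\qquad\xi=T^{-1/(p-2)}\ \ (p<3),$$

where $\zeta$ is the Riemann zeta function and $\zeta(\infty)=1$. In each case $s(\xi)$ is of order one.

**Theorem 2.** Let $h=0$.

(a) If $p\ge3$, then $W(\xi y)\to e^{-|y|/2}$ as $T\to0$, locally uniformly in $y$.

(b) If $p<3$, then for integer $x$

$$c\,(x/\xi)^{p-2}\le1-W(x)\le C(x/\xi)^{p-2}\quad(1\le x\le\xi),$$

$$|W(x)|\le C(\xi/x)^{(p-2)/4}\quad(\xi\le x\le T^{-2}).$$

*Proof of (a).* Let $j_z=\sum_{x\le z<y}J(y-x)S_x\times S_y$ be the spin current. In (2.4) we have $\mathcal DH=\sum_z\nabla f_z\,w\cdot j_z$.

Fix $0\le z\le T^{-2}$. Let $f$ jump from 0 to 1 at the bond $(z,z+1)$ and then return linearly to 0 over $\lfloor n/4\rfloor$ sites. The contribution of each range $r$ to $j_z$ is odd under reflection. By Lemma 1(b), the average current on the ramp has norm $O(n^{-1/2})$. Thus $\langle F\cdot j_z\rangle=o(T)$ for every bounded vector $F$ depending on the spins in $[0,z]$.

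Take $F=i(\bar u_0\cdot S_z)u_z$. Then

$$F\cdot(S_x\times S_y)=-(\bar u_0\cdot S_z)\big[(S_x\cdot S_z)\,u_z\cdot S_y-(S_y\cdot S_z)\,u_z\cdot S_x\big].$$

We shall use

$$\sum_rrJ(r)\min(1,s(r))\min(1,r/\xi)^{1/6}=o(T).\tag{4.14}$$

For $p>3$ this follows by dominated convergence. For $p=3$ the sum is $O(1/\xi)$, because $s(r)\le C(r/\xi)^{11/12}$ for $r\le\xi$.

By (3.2) and (4.14), the factors $S_x\cdot S_z$ and $S_y\cdot S_z$ may be replaced by 1. Equation (2.10) then gives

$$2\sum_{x\le z<y}J(y-x)[W(y)-W(x)]=\sum_rJ(r)\Big\langle\bar u_0\cdot\Big[Q_{z,z+r}+\sum_{j=1}^{r-1}(Q_{z,z+j}-Q_{z,z-j})\Big]\Big\rangle+o(T).\tag{4.15}$$

Sum over $z$ with weight $\xi^{-1}g(z/\xi)$, where $g\in C_c^\infty(0,\infty)$.

For $j\le\xi$, the observable $(Q_{z,z+j}-Q_{z,z-j})\otimes\bar u_z$ is odd and has range $2j$. By (3.3), its norm is $O(s(j))$. Freeze the weight and the remaining factor $u_z$ on blocks of length $(j\xi)^{1/2}$. Lemma 1(b), (2.10) and (3.3) bound the weighted average by $Cs(j)(j/\xi)^{1/6}$. For $j>\xi$ use the boundedness of $Q$. By (4.14), the inner sum in (4.15) contributes $o(T)$.

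Next, $\|Q_{z,z+r}\|_2\le CTr$ and $\sum rJ(r)<\infty$, so each $r$ can be treated separately. For fixed $r$,

$$Q_{z,z+r}=-\tfrac14\big(|X_{z,z+r}|^2u_z+X_{z,z+r}^2\bar u_z\big)+i\mathcal A_{z,z+r}u_z+O_\prec(T^{3/2}).$$

By (3.9) and the oddness of $\mathcal A$, averaging over long blocks replaces this by $-\frac14V(r)u_z+o(T)$. Since $\sum J(r)V(r)=2T$, the right side of (4.15) may be replaced by $-TW(z)+o(T)$ in the weighted sum.

On the left, summation by parts gives

$$-2\Big(\xi^{-1}\sum_{r\le\xi}r^2J(r)\Big)\,\xi^{-1}\sum_zg'(z/\xi)W(z)+o(T).$$

The factor in parentheses is $T(1+o(1))$. By (2.10) and (3.3), the functions $W(\xi\,\cdot)$ are asymptotically equicontinuous. Every limit $w$ satisfies $2w'=-w$ on $(0,\infty)$ and $w(0)=1$. This proves (a).

*Proof of (b).* The upper bound on $1-W(x)=\frac14\|u_x-u_0\|_2^2$ follows from (2.10) and (3.3).

Let $f$ be the tent function with $f_0=f_{2x}=0$ and $f_x=1$. Then $\beta(f,\hat\omega f)\le C(\xi/x)^{p-2}$. Put $\mathcal C(x)=\langle S_0\cdot S_x\rangle$. Since $\sum_a\mathcal D_a(S_0\times S_x)^a=2S_0\cdot S_x$, inequality (2.4) gives

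$$\mathcal C(x)^2\le C(\xi/x)^{p-2}\,[1-\mathcal C(x)].\tag{4.16}$$

The identity $|\bar u_0\cdot u_x|=1+S_0\cdot S_x$ implies $1-W\ge(1-\mathcal C)/2$. With (4.16), this proves the lower bound.

Finally, (2.9) gives

$$\sum_a\mathcal D_a(\bar u_0\times u_x)^a=2\bar u_0\cdot u_x+i\mathbf M\cdot(\bar u_0\times u_x),\qquad\mathbf M=\frac1x\sum_{y=0}^{x-1}\frac{S_y+S_{y+1}}{1+c_y}.$$

Replacing $1+c_y$ by 2 costs $O(T)$ in $L^2$. Equation (4.16) then yields $\|\mathbf M\|_2\le C(\xi/x)^{(p-2)/4}$. One more application of (2.4) proves the last bound. ∎

For $p\ge3$ and $0<|k|<\pi$, the envelope is thus $e^{-\gamma_k|t|}$ with $\gamma_k=|v|/2\xi$. In frequency,

$$\Lambda_k(\omega)\simeq\frac23\sum_\pm\frac{\pm2\gamma_k}{(\omega\mp\Omega)^2+\gamma_k^2}.\tag{4.17}$$

Here $\simeq$ means that the Fourier transforms differ by $o(1)$, uniformly for bounded $\gamma_kt$. For nearest neighbours, $\Omega=(1-T/2)\omega(k)$ and $\gamma_k=T|\sin k|$. This establishes the damping linear in $T$ found perturbatively in [2].

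For $3-\delta/2<p<3$ we have $\xi\ll T^{-1-\delta}$, so Theorem 1 covers the decay of the envelope. The lifetime is of order $T^{-1/(p-2)}/|v|$. The cusp $|t|^{p-2}$ in Theorem 2(b) excludes a Lorentzian line.

### 4.3. Line Shape in a Magnetic Field

On $L^2([-1,1],dz/2)$, define through their quadratic forms

$$\mathcal H_0=-\tfrac12\partial_z(1-z^2)\partial_z-\lambda z,\qquad\mathcal H_\pm=\mathcal H_0+\frac{1\mp z}{2(1\pm z)}.\tag{4.18}$$

The rotor $\mathcal H_0$ is familiar from the statics of the chain [13]. The extra term is that of a unit magnetic monopole. Let $E_0$ and $\Psi$ be the lowest eigenvalue and normalized eigenfunction of $\mathcal H_0$. Let $E_0+\epsilon_j^\pm$ and $f_j^\pm$ be the eigenvalues and orthonormal eigenfunctions of $\mathcal H_\pm$. All $\epsilon_j^\pm$ are positive.

**Theorem 3.** (a) If $p=\infty$, $T\to0$ and $h/T^2\to\lambda<\infty$, then, locally uniformly in $y$,

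$$W_\pm(y/T)\to\sum_j\big|\big(f_j^\pm,\tfrac12(1\pm z)\Psi\big)\big|^2e^{-\epsilon_j^\pm|y|}.\tag{4.19}$$

(b) For every $p\geq 11/4$, with $\mu=1-\langle S_0^z\rangle$ and $|x|\le T^{-2}$,

$$|1-W_+(x)|+|W_-(x)|\le C\big(\mu+T|x|\mu^{1/2}\big).\tag{4.20}$$

*Proof.* (a) Let $\mathcal K$ be the Markov operator on $L^2(SO(3))$ that draws $S'$ with density proportional to $e^{\beta S\cdot S'}$ and transports the frame to $S'$. On smooth functions, $(\mathcal K-1)/T$ tends to $\frac12\Delta_{\rm hor}$, half the horizontal Laplacian. Put $\mathcal T=e^{\beta hS^z/2}\mathcal Ke^{\beta hS^z/2}$. Chernoff's product formula [14] gives strong, locally uniform convergence of $\mathcal T^{\lfloor y/T\rfloor}$ to $\exp[y(\frac12\Delta_{\rm hor}+\lambda S^z)]$.

On functions of $S$ alone, $\mathcal K$ is diagonal in spherical harmonics. Its eigenvalues $I_{l+1/2}(\beta)/I_{1/2}(\beta)$ are positive and decrease in $l$. For each $l$ they equal $1-\frac12Tl(l+1)+o(T)$. On this subspace, therefore, $(1-\mathcal K)/T$ converges in norm-resolvent sense, and so does $(1-\mathcal T)/T$.

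It follows that the top eigenfunction of $\mathcal T$ tends to $\Psi$, with eigenvalue $1-TE_0+o(T)$. On the same subspace the gap is at least $cT$ and the trace is $O(1/T)$. Closing the ring thus costs only $O(T^{-1}e^{-cnT})$, and for $y\ge0$

$$W_\pm(y/T)\to\big(\Psi D^\pm,\ e^{y(\frac12\Delta_{\rm hor}+\lambda S^z+E_0)}\Psi D^\pm\big).$$

With $z=S^z$, the horizontal gradient of the phase of $D^\pm$ is azimuthal and divergence free. Its squared length is $(1\mp z)/(1\pm z)$. On functions $f(z)D^\pm/|D^\pm|$, the operator $-\frac12\Delta_{\rm hor}-\lambda z$ therefore acts as $\mathcal H_\pm$. Expanding in eigenfunctions gives (4.19).

(b) We have $|1-W_+(0)|+|W_-(x)|\le C\mu$. By (2.10),

$$0\le W_+(0)-W_+(x)=\tfrac12\|D_x^+-D_0^+\|_2^2\le C(\mu+\|\mathcal A_{0x}\|_2^2).$$

For $y\le r$, $\|S_y-S_0\|_4^2\le C\min(Tr,\mu^{1/2})$. Inserting this in (3.3) gives $\|\mathcal A_{0x}\|_2^2\le CT|x|\mu^{1/2}$. ∎

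By (4.1) and (4.19), each of the two peaks is a series of Lorentzians with half-widths $2T|\sin k|\,\epsilon_j^\pm(\lambda)$. As a check, at $\lambda=0$ the function $1\pm z$ is an eigenfunction of $\mathcal H_\pm$ with eigenvalue $\frac12$. The series then reduces to $\frac13e^{-|y|/2}$, in agreement with Theorem 2(a).

We can now compare with the CSDM. If $h\ge T^{1/2}$, (3.8) gives $\mu\le CT^{1/2}\ln(1/T)$. Hence, for every $p\ge11/4$,

$$\Lambda_k(t)=2e^{-i(h+\Omega)t}+O(T^\delta),\qquad|t|\le T^{-1-\delta}.\tag{4.21}$$

For nearest neighbours, the same formula holds with error $o(1)$ for bounded $Tt$ whenever $h/T^2\to\infty$. Indeed, $\langle S^z\rangle$ increases with $h$, and $\Psi$ concentrates at $z=1$ as $\lambda\to\infty$, so $\mu\to0$.

In this regime, [1, Sec. 4.6] predicts a Gaussian decay $\exp(-\Gamma_kt^2/4)$ with $\Gamma_k=16T^2(1-\cos k)^2/[h(h+4)]$. That decay would be visible within times of order $1/T$, and it does not occur. There is no conflict with the sum rules. A background of weight $O(T^2)$, at distance of order one from the line, already produces a frequency variance of order $T^2$.

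## 5. Conclusions

Equation (4.1) reduces the low-temperature SD of the chain to an equilibrium correlation function, uniformly from zero field to $h=1$. It proves the first-order dispersion relation of the CSDM and replaces the assumed line shape by a derived one. Table I collects the consequences for $0<|k|<\pi$.

**Table I.** Low-temperature spin-wave lines.

| Regime | Line | Damping rate |
|---|---|---|
| $h=0$, $3<p\le\infty$ | Lorentzian | $T\lvert v\rvert/[2\zeta(p-2)]$ |
| $h=0$, $p=3$ | Lorentzian | $T\lvert v\rvert/[2\ln(1/T)]$ |
| $h=0$, $3-\delta/2<p<3$ | not Lorentzian | of order $\lvert v\rvert\,T^{1/(p-2)}$ |
| $h=\lambda T^2$, $p=\infty$ | series of Lorentzians | $T\lvert v\rvert\,\epsilon_j^\pm(\lambda)$ |
| $T^{1/2}\le h\le1$, $p\ge11/4$ | sharp | no decay up to time $T^{-1-\delta}$ |

The exponent $\delta$ is small and has not been optimized. The actual width at fixed $h>0$ and the zero-field lifetime for smaller $p$ require control of longer times, and they are not determined here. The limit $k\to0$ and higher dimensions also lie outside the present argument.
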